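\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sign}
\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\dd}{{\textnormal d}}
\newcommand{\ii}{{\textnormal i}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{On the Mellin transform of free stable distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the formula of Hasebe and Kuznetsov for the Mellin transform of a
free stable distribution. The proof uses the equation defining the Cauchy transform, on the
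imaginary axis only, together with Euler's beta integral. It requires no information about the
density or about the boundary behavior of the Cauchy transform, and it treats all admissible
parameters at once.
\end{abstract}

\section{Introduction and main results}

A probability measure on $\R$ is strictly stable if the convolution of any two of its dilations
is again one of its dilations. With the usual convolution this gives the classical stable laws
\cite{Zolotarev}, and with the free convolution it gives the free stable laws \cite{BPB,BV}.
The latter are specified only implicitly, through the inverse of the Cauchy transform.
Nevertheless, their Mellin transforms are explicit. This was shown by Haagerup and M\"oller
\cite[Theorem 3]{HM} for the laws on the positive half-line, and by Hasebe and Kuznetsov
\cite{HK} in general.

Two proofs of the general formula appear in \cite{HK}. The first one rests on a result of Biane
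\cite[Lemma A1.1]{BPB}, by which the Cauchy transform maps the upper half-plane conformally
onto an explicit Jordan domain and extends to a homeomorphism of the closures. One finds the arc
corresponding to $(0,\infty)$, recovers the density by Stieltjes inversion, and integrates
along this arc. The second one starts from the theorem of Haagerup and M\"oller, passes to
two-sided laws with $\alpha<1$ by a factorization involving a Cauchy random variable, and
reaches $\alpha>1$ by Biane's duality law. Some consequences of the formula have since been
derived in other ways: see \cite{HSW} for the characteristic function and
\cite[Remark 6.10]{AHK} for the expansion of the density at infinity. We do not know of any
other proof of the formula itself.

The purpose of this note is to prove the formula directly from the definition, with none of
these ingredients. We begin with the notation, which follows \cite{HK}. The set of
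{\it admissible parameters} is
\[
{\mathcal A}:=\{(\alpha,\rho) : 0<\alpha<1,\ 0\le\rho\le 1\}\cup
\{(\alpha,\rho) : 1<\alpha\le 2,\ 1-1/\alpha\le\rho\le 1/\alpha\}.
\]
We write $\C^+$ and $\C^-$ for the open upper and lower half-planes, and all logarithms and
powers are the principal ones. The {\it Cauchy transform} of a real random variable $X$ is the
analytic function
\[
G:\C^+\to\C^-, \qquad G(z):=\e\left[\frac{1}{z-X}\right].
\]
For $(\alpha,\rho)\in{\mathcal A}$, the free stable random variable $X_{\alpha,\rho}$ is the
one with Voiculescu transform $\phi(z)=-e^{\pi\ii\alpha\rho}z^{1-\alpha}$. This means that its
Cauchy transform satisfies
\[
z=1/G(z)+\phi\big(1/G(z)\big)
\]
on a nonempty open subset of $\C^+$, see \cite[Section 2]{BPB}. Both sides are analytic in
$\C^+$, so they agree everywhere in $\C^+$. Multiplying by $G(z)$ we arrive at
\begin{equation}\label{eq_G}
1-zG(z)=e^{\pi\ii\alpha\rho}\,G(z)^{\alpha}, \qquad z\in\C^+.
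\end{equation}
This equation is the only property of $X_{\alpha,\rho}$ that we shall use.

\begin{theorem}[Hasebe and Kuznetsov \cite{HK}]\label{thm_main}
For all $(\alpha,\rho)\in{\mathcal A}$ and $-1<s<\alpha$,
\begin{equation}\label{eq_main}
\e\left[(X_{\alpha,\rho})^s\,{\bf 1}_{\{X_{\alpha,\rho}>0\}}\right]
=\frac{1}{\pi}\sin(\pi\rho s)\,\frac{\Gamma(s)\Gamma(1-s/\alpha)}{\Gamma(2+s-s/\alpha)}.
\end{equation}
At $s=0$ the right-hand side is understood as its limit, which equals $\rho$.
\end{theorem}

The idea of the proof is the following. In terms of $v=1-zG(z)$, equation \eqref{eq_G} reads
\[
z=e^{\pi\ii\rho}(1-v)\,v^{-1/\alpha}.
\]
As $z$ moves up the imaginary axis, $v$ travels from $1$ to $0$ inside the strip $0<\re(v)<1$.
Therefore $\int z^s\,\dd v$ is a beta integral, whatever the shape of the path. By Fubini's
theorem, the same integral is a linear combination of the Mellin transforms of the positive and
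negative parts of $X_{\alpha,\rho}$, and taking imaginary parts removes the negative part. The
coefficients in this combination need no separate computation, because the constants $1$ and
$-1$ also satisfy equations of the form \eqref{eq_G}.

\begin{remark}
The device of integrating a power of $z$ against $\dd v$ is due to Haagerup and M\"oller
\cite[Lemma 10]{HM}. They apply it to measures on $(0,\infty)$ and integrate over the negative
half-line, where $v$ is real and monotone. The deformation of a complex path into $[0,1]$ to
produce a beta integral is taken from \cite{HK}. Our contribution is to work on the imaginary
axis, where everything that has to be known about the path follows from \eqref{eq_G} and two
trivial bounds.
\end{remark}

As observed in \cite{HK}, Theorem \ref{thm_main} implies Biane's duality law. With the present
proof, this derivation no longer depends on the appendix of \cite{BPB}.

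\begin{corollary}[Biane \cite{BPB}]\label{cor_duality}
If $(\alpha,\rho)$ and $(1/\alpha,\alpha\rho)$ both belong to ${\mathcal A}$, then for every
Borel set $A\subset(0,\infty)$
\[
\p\big(X_{1/\alpha,\,\alpha\rho}\in A\big)
=\alpha\,\p\big(X_{\alpha,\rho}>0,\ (X_{\alpha,\rho})^{-\alpha}\in A\big).
\]
\end{corollary}

\section{Proofs}

We denote by $B(a,b)=\Gamma(a)\Gamma(b)/\Gamma(a+b)$ the beta function. For a real random
variable $X$ with Cauchy transform $G$, and for $y>0$ and $s\in\ii\R$, we set
\[
v_X(y):=1-\ii yG(\ii y)=\e\left[\frac{X}{X-\ii y}\right],
\qquad
J_s(X):=-\int_0^\infty(\ii y)^s\,v_X'(y)\,\dd y.
\]
The same notation is used when $X$ is a constant $x\in\R$. Since
$|v_x'(y)|=|x|/(x^2+y^2)\le 1/(2y)$, we may differentiate under the expectation. Moreover,
$\int_0^\infty|v_x'(y)|\,\dd y\le\pi/2$ for every $x$, and $|(\ii y)^s|$ does not depend on $y$.
Hence the integral $J_s(X)$ converges absolutely, and by Fubini's theorem
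\begin{equation}\label{eq_Fubini}
J_s(X)=\int_\R J_s(x)\,\p(X\in\dd x).
\end{equation}

\begin{lemma}\label{lemma_beta}
Let $(\alpha,\rho)\in{\mathcal A}\cup\{(1,0),(1,1)\}$, and let $X$ be a real random variable
whose Cauchy transform satisfies \eqref{eq_G}. Then
\begin{itemize}
\item[\rm(i)] $\p(|X|\le y)\le 2y$ and $\p(|X|\ge y)\le 2y^{-\alpha}$ for all $y>0$;
\item[\rm(ii)] $J_s(X)=e^{\pi\ii\rho s}B(1+s,1-s/\alpha)$ for all $s\in\ii\R$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $G=G(\ii y)$ and $v=v_X(y)$, so that
\begin{equation}\label{eq_two}
1-v=\ii yG \qquad\text{and}\qquad v=e^{\pi\ii\alpha\rho}G^{\alpha}.
\end{equation}
From their definitions as expectations, $|v|\le 1$ and $|G|\le 1/y$. As $|v|=|G|^\alpha$, it
follows that $|G|\le1$ and $|v|\le y^{-\alpha}$. Thus
\begin{equation}\label{eq_bounds}
|1-v|\le y \qquad\text{and}\qquad |v|\le y^{-\alpha}.
\end{equation}
On the other hand,
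\[
\re(1-v)=\e\left[\frac{y^2}{X^2+y^2}\right]\ge\frac12\,\p(|X|\le y),
\qquad
\re(v)=\e\left[\frac{X^2}{X^2+y^2}\right]\ge\frac12\,\p(|X|\ge y).
\]
This proves (i). In particular $X\neq0$ almost surely, so both expectations above are strictly
positive, and $v$ lies in the strip $S:=\{t\in\C : 0<\re(t)<1\}$. By \eqref{eq_bounds}, we have
$v\to1$ as $y\to0^+$ and $v\to0$ as $y\to\infty$.

Taking logarithms in \eqref{eq_two} gives
\[
\log(1-v)=\log(\ii y)+\log G, \qquad \log v=\alpha(\pi\ii\rho+\log G).
\]
No multiple of $2\pi\ii$ appears here. Indeed, $-\pi<\arg G<0$, so the imaginary parts of the
right-hand sides lie in $(-\pi/2,\pi/2)$ and in $(-\pi\alpha(1-\rho),\pi\alpha\rho)$
respectively, and our parameters satisfy $\alpha(1-\rho)\le1$ and $\alpha\rho\le1$. Eliminating
$\log G$, we find
\[
(\ii y)^s=e^{\pi\ii\rho s}f(v), \qquad\text{where } f(t):=(1-t)^s\,t^{-s/\alpha}.
\]
The function $f$ is analytic in $S$, and it is bounded there because $s\in\ii\R$. As $S$ is
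convex, $f$ has a primitive $\Phi$ which is Lipschitz, and which therefore extends continuously
to the points $0$ and $1$. We conclude that
\[
e^{-\pi\ii\rho s}J_s(X)=-\int_0^\infty\frac{\dd}{\dd y}\Phi(v_X(y))\,\dd y
=\Phi(1)-\Phi(0)=\int_0^1f(t)\,\dd t=B(1+s,1-s/\alpha).\qedhere
\]
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm_main}:}
Let $X=X_{\alpha,\rho}$. By Lemma \ref{lemma_beta}(i), $X\ne0$ almost surely and
$\e[|X|^\sigma]<\infty$ for $-1<\sigma<\alpha$. Consequently the two functions
\[
M_\pm(s):=\e\left[|X|^s\,{\bf 1}_{\{\pm X>0\}}\right]
\]
are analytic in the strip $-1<\re(s)<\alpha$.

Take $s\in\ii\R$. The constants $1$ and $-1$ have Cauchy transforms $1/(z-1)$ and $1/(z+1)$,
which satisfy \eqref{eq_G} with $(\alpha,\rho)=(1,1)$ and $(1,0)$ respectively. So Lemma
\ref{lemma_beta}(ii) gives
\[
J_s(1)=e^{\pi\ii s}B(1+s,1-s), \qquad J_s(-1)=B(1+s,1-s).
\]
For $x\neq0$ we have $v_x(y)=v_{\sgn(x)}(y/|x|)$, whence $J_s(x)=|x|^sJ_s(\sgn(x))$. We insert
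this in the right-hand side of \eqref{eq_Fubini}, evaluate the left-hand side by Lemma
\ref{lemma_beta}(ii), and obtain
\begin{equation}\label{eq_key}
e^{\pi\ii s}M_+(s)+M_-(s)=e^{\pi\ii\rho s}\,\frac{B(1+s,1-s/\alpha)}{B(1+s,1-s)}
=e^{\pi\ii\rho s}\,\frac{\Gamma(1-s/\alpha)}{\Gamma(1-s)\Gamma(2+s-s/\alpha)}.
\end{equation}
The first and last expressions are analytic for $-1<\re(s)<\alpha$, so they coincide in this
whole strip. For real $s\in(-1,\alpha)$ the numbers $M_\pm(s)$ are real, and comparing
imaginary parts yields
\[
\sin(\pi s)M_+(s)=\sin(\pi\rho s)\,\frac{\Gamma(1-s/\alpha)}{\Gamma(1-s)\Gamma(2+s-s/\alpha)}.
\]
By the reflection formula $\Gamma(s)\Gamma(1-s)=\pi/\sin(\pi s)$, this is \eqref{eq_main} for
non-integer $s$. The remaining values, $s=0$ and (when $\alpha>1$) $s=1$, follow by continuity.
\qed

\vspace{0.25cm}
\noindent
{\bf Proof of Corollary \ref{cor_duality}:}
The right-hand side of \eqref{eq_main} can be written as
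\[
m_{\alpha,\rho}(s):=\frac{\sin(\pi\rho s)}{\pi s}\,B(1+s,1-s/\alpha).
\]
Since $B$ is symmetric, $m_{1/\alpha,\,\alpha\rho}(s)=\alpha\,m_{\alpha,\rho}(-\alpha s)$ for
$-1<s<1/\alpha$. The two finite measures on $(0,\infty)$ in the statement thus have the same
Mellin transform on an open interval containing $0$, and so they are equal.
\qed

\end{document}
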